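\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cool}{Cool}
\DeclareMathOperator{\occ}{occ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{Bounds on expected extinction time of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contact process is a model of infection on a graph, in which infected vertices recover at rate $1$ and infect each neighbor at rate $\lambda$. On a finite graph $G$ the infection eventually disappears, and the basic parameter is the expected extinction time $\bE[\tau_G]$. The general upper and lower bounds on $\log\bE[\tau_G]$ are far apart when the degrees are large. We close this gap by proving that $\bE[\tau_G]=e^{O(n)}\prod_v \deg v$ for every connected graph on $n$ vertices, provided that $\lambda$ exceeds the critical rate of the integer line. The same formula holds for every $\lambda>0$ if the minimum degree exceeds a constant depending on $\lambda$. No expansion is assumed. In particular, $\log\bE[\tau_G]=n\log d+O(n)$ for every connected $d$-regular graph and every fixed $\lambda>0$.
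\end{abstract}

\maketitle

\section{Introduction}

The contact process was introduced by Harris \cite{Harris} and is known in epidemiology as the SIS model; see \cite{Liggett} for background. Throughout, $G=(V,E)$ is a finite connected simple graph with $n\ge2$ vertices. We write $N(v)$ for the set of neighbors of $v$, put $d_v=|N(v)|$, and set
\[
\Pi(G)=\prod_{v\in V}d_v.
\]

\subsection{The Contact Process}

Each vertex is infected or healthy. An infected vertex recovers at rate $1$ and infects each of its neighbors at rate $\lambda>0$. The \emph{extinction time} $\tau_G$ is the first time at which all vertices are healthy, when all are infected at the start. Let $\lambda_c$ be the critical rate for survival on $\bZ$. The rate $\lambda$ is fixed, and all constants may depend on it but not on $G$.

Most estimates of $\tau_G$ concern one family of graphs at a time. Schapira and Valesin \cite{SV} raised the question of what can be said for arbitrary graphs, and remarked that vertices of large degree should only prolong the infection. We determine by how much they prolong it.

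\subsection{Previous Results}

The following bounds require no geometric information about $G$.

\begin{theorem}[{\cite[Theorem 1.1]{MMVY}, \cite[Theorem 1.2 and Lemma 2.3]{SV}}]\label{previous}
Let $G$ be connected.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda>\lambda_c$ and the degrees are at most $d$, then $\log\bE[\tau_G]\ge c_d\,n$.
\item If $\lambda>\lambda_c$ and $\varepsilon>0$, then $\log\bE[\tau_G]\ge c_\varepsilon\, n/(\log n)^{1+\varepsilon}$.
\item For every $\lambda>0$, we have $\log\bE[\tau_G]\le n+2\lambda|E|$.
\end{enumerate}
\end{theorem}

Lower bounds that grow faster than $n$ have depended on special structure. On the complete graph the number of infected vertices is a birth and death chain, and $\bE[\tau_{K_n}]=\lambda^n n!\,n^{O(1)}$. Ganesh, Massouli\'e and Towsley \cite{GMT} compared with such a chain when every set $A$ of at most $m$ vertices has at least $\eta|A|$ outgoing edges. This gives a lower bound on $\log\bE[\tau_G]$ of order $m\log(\lambda\eta)$. Cator and Don \cite{CD} obtained explicit bounds on random graphs from an edge density condition of this kind. Can \cite{Can} found the order of $\log\tau_G$ on random geometric graphs of growing radius, and proved a general upper bound in terms of the average degree. For sharp results on stars, see Jo \cite{Jo}.

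Expansion does not give the right answer in general. On the hypercube, a subcube with $m$ vertices has $\eta=\log_2(n/m)$, so that method cannot give more than order $n$. We will see that the truth is $n\log\log n+O(n)$. To our knowledge, even the order of $\log\bE[\tau_G]$ was unknown for general regular graphs of growing degree.

\subsection{Paper Outline}

Our main result is that there is a constant $C$ such that
\begin{equation}\label{main}
C^{-n}\,\Pi(G)\le\bE[\tau_G]\le C^n\,\Pi(G)
\end{equation}
in each of two cases: if $\lambda>\lambda_c$ and $G$ is any connected graph, and if $\lambda>0$ is arbitrary and $G$ is connected with minimum degree at least $C$. Thus $\log\bE[\tau_G]$ is asymptotic to $\sum_v\log d_v$ in these cases whenever the geometric mean of the degrees tends to infinity. The lower bound gives no information when that mean is bounded.

The method has features in common with the work of Narayanan and Sun \cite{NS} on probabilistic zero forcing. They view a path as a chain of stars, charge each leaf to only one star, and multiply exponential moment bounds along the chain. They also use an exponential of the number of colored vertices as a supermartingale. We run a chain of stars around a spanning tree, divide each leaf fractionally among its stars, and use the same fractions as weights in a supermartingale.

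Section \ref{prelim} sets up notation, quotes the results we need, and proves two exponential moment bounds.

Section \ref{cooling} contains the main new estimate. Roughly, the probability that given vertices all lose the infection near given times is at most $\prod_x C/d_x$, however their neighborhoods overlap.

Section \ref{degree} deduces \eqref{main} by a contour argument, and Section \ref{further} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Definitions}

We use the graphical construction. Each vertex carries a Poisson process of \emph{recovery marks} of rate $1$, and each directed edge carries a Poisson process of \emph{arrows} of rate $\lambda$. These are independent, and $\cF_t$ denotes their history up to time $t$. An \emph{infection path} moves forward in time, may follow arrows, and avoids recovery marks.

Fix an integer $T\ge0$. Let $\xi_t\subseteq V$ be the infected set at time $t$ when $\xi_0=V$ and \emph{recovery marks in $[0,T]$ have no effect}. Thus $\xi_t=V$ for $t\le T$, and $\xi$ dies out at a time distributed as $T+\tau_G$. Infection paths still carry the infection, and a vertex turns healthy only at one of its recovery marks. No constant in Sections \ref{prelim} and \ref{cooling} depends on $T$. We write $\xi_t(x)$ for the indicator of $x\in\xi_t$.

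\begin{definition}
For a finite deterministic set $\Lambda\subseteq V\times(0,\infty)$, let $\bP^\Lambda$ and $\bE^\Lambda$ refer to the construction in which the points of $\Lambda$ are added as recovery marks. These marks are \emph{planted}, and the Poisson marks are \emph{random}. We write $\bP=\bP^\varnothing$.
\end{definition}

\begin{definition}
For $A\subseteq V$ and an interval $J$, let $\occ(A;J)$ be the Lebesgue measure of the set of $s\in J$ with $\xi_s\cap A\ne\varnothing$. Let $t\ge0$ be an integer. A vertex $x$ is \emph{hot} at $t$ if $\occ(x;[t,t+1])\ge\frac12$. It \emph{cools} at $t$ if it is hot at $t$ but not at $t+1$. For a finite set $S$ of pairs $(x,t)$, let $\Cool(S)$ be the event that $x$ cools at $t$ for every $(x,t)\in S$.
\end{definition}

\subsection{Tools from Probability Theory}

Besides the inequalities of Markov, Jensen, H\"older and Chernoff, we use three results.

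\begin{theorem}[Finner's Inequality \cite{Finner}]
Let $(\omega_i)$ be finitely many independent random elements. For each $b$ in a finite set, let $f_b\ge0$ be a function of $(\omega_i)_{i\in I_b}$ and let $w_b>0$. If $\sum_{b:\,i\in I_b}w_b\le1$ for every $i$, then $\bE\big[\prod_bf_b^{w_b}\big]\le\prod_b\bE[f_b]^{w_b}$.
\end{theorem}

\begin{theorem}[Mecke's Formula {\cite[Chapter 4]{LP}}]
Let $\omega$ be a Poisson process with intensity $dp$, let $A_1,\dots,A_k$ be disjoint sets of finite measure, and let $f\ge0$ be measurable. Then
\[
\bE\sum_{p_1\in\omega\cap A_1}\cdots\sum_{p_k\in\omega\cap A_k}f(p,\omega)=\int_{A_1\times\dots\times A_k}\bE\big[f(p,\omega\cup\{p_1,\dots,p_k\})\big]\,dp.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2, Lemmas 2.3 and 2.4, Proposition 2.7]{SV}}]\label{trees}
Let $\lambda>\lambda_c$. There is $c>0$ such that the ordinary contact process on any tree with $k\ge2$ vertices has the following properties.
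\begin{enumerate}[label=(\alph*)]
\item Started from one vertex, it reaches any given vertex by time $k/c$ with probability at least $c$.
\item Started from one vertex, it survives to time $\exp(ck/\log^2k)$ with probability at least $c$. Started from all vertices, it dies by time $t$ with probability at most $t\exp(-ck/\log^2k)$.
\item The probability that the process started from one vertex is, at time $t$, neither empty nor equal to the process started from all vertices is at most $\exp(-c\lfloor t/(k\log^3k)\rfloor)$.
\end{enumerate}
\end{theorem}

\subsection{Exponential Moment Results}

The first bound says that healthy vertices cannot have many infected neighbors for long. For $a:V\to[0,1]$ and $A\subseteq V$, put
\[
a(A)=\sum_{y\in A}a(y),\qquad \partial_a(A)=\sum_{y\notin A}a(y)\,|N(y)\cap A|.
\]

\begin{lemma}\label{boundary}
If at most $k$ marks are planted during $(u,v]$, then
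\[
\bE^\Lambda\left[\exp\int_u^v\Big(\frac\lambda2\partial_a(\xi_s)-2a(\xi_s)\Big)ds\ \Big|\ \cF_u\right]\le e^{a(V)+k}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(A)=e^{-a(A)}$. On $[0,1]$ we have $e^a-1\le2a$ and $1-e^{-a}\ge a/2$. So the generator applied to $\Psi$ is at most $\big(2a(A)-\frac\lambda2\partial_a(A)\big)\Psi(A)$, also while recoveries are suspended. Hence
\[
\Psi(\xi_t)\exp\int_u^t\Big(\frac\lambda2\partial_a(\xi_s)-2a(\xi_s)\Big)ds
\]
is a supermartingale between the times of planted marks. Each planted mark multiplies it by at most $e$. Finally, $e^{-a(V)}\le\Psi\le1$.
\end{proof}

The second bound concerns trials that may start at any time.

\begin{lemma}\label{trials}
Let $L,p>0$, and let $J=[u,v]$. Let $(R_b)$ be a finite family of vertex sets such that each vertex lies in at most $12$ of them. For $s\in J$, let $X_b(s)\in\{0,1\}$ be a function of $\xi_s$. Let $Y_b(s)\in\{0,1\}$ be a function of $\xi_s$ and of the random marks and arrows inside $R_b$ during $(s,s+L]$, jointly measurable with $s$. If $\bP^\Lambda(Y_b(s)=1\mid\cF_s)\ge pX_b(s)$ for all $b$ and $s$, then
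\[
\bE^\Lambda\left[\exp\Big(\frac1{12L}\sum_b\int_J\Big(\frac p2X_b(s)-Y_b(s)\Big)ds\Big)\ \Big|\ \cF_u\right]\le1.
\]
\end{lemma}

\begin{proof}
Put $W(s)=\frac1{12}\sum_b\big(\frac p2X_b(s)-Y_b(s)\big)$. Since $1-1/e>\frac12$, we have $\bE^\Lambda[e^{-Y_b(s)}\mid\cF_s]\le e^{-pX_b(s)/2}$. Finner's Inequality then gives $\bE^\Lambda[e^{W(s)}\mid\cF_s]\le1$. For $\theta\in[0,L)$, let $W_\theta$ be the sum of $W(s)$ over $s\in J\cap(u+\theta+L\bZ)$. Conditioning on successive times gives $\bE^\Lambda[e^{W_\theta}\mid\cF_u]\le1$. The average of $W_\theta$ over $\theta$ is $\frac1L\int_JW$, so Jensen's Inequality finishes the proof.
\end{proof}

\section{Cooling bound for general graphs}\label{cooling}

This section establishes the following estimate, which holds for every $\lambda>0$.

\begin{theorem}\label{cooling-bound}
There is a constant $C_1$ such that, for every finite set $S$ of pairs and every event $\cE$ of the graphical construction,
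\[
\bP\big(\cE\cap\Cool(S)\big)\le\Big(\sup_{|\Lambda|\le|S|}\bP^\Lambda(\cE)\Big)^{1/3}\prod_{(x,t)\in S}\frac{C_1}{d_x}.
\]
\end{theorem}

Two effects produce the factor $1/d_x$. If $x$ shares its neighbors with few other cooling vertices, then its star must fail, which is unlikely. If it shares them with many, then all these vertices must recover at almost the same moment, which is also unlikely. We will assign to $x$ a number $\mu$ such that the first effect contributes $\mu/d_x$ and the second contributes $1/\mu$.

We start with a single star. That large stars sustain the infection is classical \cite{Pemantle}. We need a version whose exceptional event does not involve the rest of the graph.

\begin{lemma}\label{star}
There are constants $c_0>0$ and $C_0\ge1$ with the following property. Let $A$ be a set of $d$ neighbors of $x$, and let $t\ge0$ be an integer. There is an event $B$, determined by the random marks and arrows during $(t,t+2]$ on the star with center $x$ and leaves $A$, such that $\bP(B)\le C_0e^{-c_0d}$. If at most one mark is planted at $x$ and none in $A$ during $(t,t+2]$, then $x$ can cool at $t$ only if $B$ occurs.
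\end{lemma}

\begin{proof}
Put $q=e^{-2}(1-e^{-\lambda/4})$ and $m=\lfloor qd\min(1,\lambda)/32\rfloor$. By enlarging $C_0$ we may assume that $m\ge40$. Divide $(t,t+2]$ into $2m$ half-open slots of length $1/m$. For a union $X$ of at least $m/4$ slots in the first half, let $R(X)$ be the set of leaves that receive an arrow from $x$ during $X$ and have no random recovery mark in $(t,t+2]$. Each leaf belongs to $R(X)$ independently with probability at least $q$. Let $B$ be the union of three events.
\begin{enumerate}[label=(\roman*)]
\item The vertex $x$ has more than $m/20-1$ random recovery marks in $(t,t+2]$.
\item Some $X$ has $|R(X)|<qd/2$.
\item For some $X$ with $|R(X)|\ge qd/2$, at least $m/4$ slots in the second half contain no arrow from $R(X)$ to $x$.
\end{enumerate}
Their probabilities are at most $O(e^{-m/20})$, $2^me^{-qd/8}$ and $4^me^{-\lambda qd/8}$. For the last one, note that arrows into $x$ are independent of $R(X)$. By the choice of $m$, all three are exponentially small in $d$.

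Suppose that $B$ fails and $x$ is hot at $t$. If $x$ is infected at some time in a slot, and has no recovery mark in that slot or the next, then it is infected throughout the next slot. There are at most $m/20$ marks at $x$, and each lies in two pairs of consecutive slots. So $x$ is infected throughout at least $m/2-1-m/10\ge m/4$ slots of the first half. Let $X$ be their union. All of $R(X)$ is infected throughout the second half, so $x$ is infected at some time in at least $3m/4$ of its slots. Hence $x$ is infected throughout at least $3m/4-1-m/10\ge m/2$ of them, and is hot at $t+1$.
\end{proof}

Next we show that a cooling vertex must recover near a time that can be read off from any similar trajectory.

\begin{lemma}\label{flip}
To every step function $g:[0,2]\to\{0,1\}$ one can assign a time $s(g)\in[0,2]$ with the following property. If $f:[0,2]\to\{0,1\}$ is a step function with $\int_0^1f\ge\frac12>\int_1^2f$, then $f$ jumps from $1$ to $0$ at a point of $(0,2)$ within distance $96\int_0^2|f-g|$ of $s(g)$.
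\end{lemma}

\begin{proof}
Let $\varphi$ equal $\frac14$ on $[0,1]$ and $\frac34$ on $(1,2]$. Let $s=s(g)$ be the first maximizer of $F(v)=\int_0^v(g-\varphi)$, and put $\delta=\int_0^2|f-g|$. The function $f$ has some jump from $1$ to $0$ in $(0,2)$, so we may assume that $\delta<\frac1{48}$.

Then $\int_0^1g\ge\frac13$ and $\int_1^2g\le\frac23$, so $F(1)$ exceeds both $F(0)$ and $F(2)$ by at least $\frac1{12}$. As $|F'|\le1$, it follows that $\frac1{12}\le s\le2-\frac1{12}$. For $4\delta<u\le\frac1{12}$, maximality gives
\[
\int_{s-u}^sg\ge\frac u4>\delta\qquad\text{and}\qquad\int_s^{s+u}(1-g)\ge\frac u4>\delta.
\]
So $f=1$ on a part of $[s-u,s]$ of positive measure, and $f=0$ on such a part of $[s,s+u]$. A jump lies in between. Now let $u$ decrease to $4\delta$.
\end{proof}

For the rest of the section, fix a nonempty set $S$. A vertex cannot cool at two consecutive integers, so we may assume that the intervals $(t,t+2)$ belonging to any one vertex are disjoint. Let $S_t=\{x:(x,t)\in S\}$. For each $t$ with $S_t\ne\varnothing$, define
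\[
a_t(y)=\begin{cases}1&\text{if }y\in S_{t-1}\cup S_t\cup S_{t+1},\\[2pt] \min\Big(1,\sum_{x\in S_t\cap N(y)}1/d_x\Big)&\text{otherwise.}\end{cases}
\]
Summing over these $t$, we have
\begin{equation}\label{mass}
\sum_ta_t(V)\le4|S|.
\end{equation}
The letter $z$ always denotes a pair $(x,t)\in S$. Put
\[
\mu_z=\sum_{y\in N(x)}a_t(y),\qquad\delta_z(y)=\int_t^{t+2}|\xi_s(x)-\xi_s(y)|\,ds,\qquad\Delta=\sum_{z\in S}\sum_{y\in N(x)}a_t(y)\,\delta_z(y).
\]
Every $y\in N(x)$ has $a_t(y)\ge1/d_x$, so $\mu_z\ge1$. A \emph{planting} is a set $\Lambda$ consisting of one point $(x,s_z)$ with $t<s_z<t+2$ for each $z\in S$.

\begin{lemma}\label{planted}
There is a constant $C_2$ such that every planting $\Lambda$ satisfies
\[
\bE^\Lambda\big[e^{\lambda\Delta/8}\big]\le e^{12|S|}\qquad\text{and}\qquad\bP^\Lambda(\Cool(S))\le\prod_{z\in S}\Big(\frac{C_2\,\mu_z}{d_x}\Big)^3.
\]
\end{lemma}

\begin{proof}
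Let $\Delta_t$ be the part of $\Delta$ coming from $S_t$. At any time $s$,
\[
\sum_{x\in S_t}\sum_{y\in N(x)}a_t(y)\,|\xi_s(x)-\xi_s(y)|\le2\,\partial_{a_t}(\xi_s).
\]
Indeed, the terms with $y$ healthy sum to at most $\partial_{a_t}(\xi_s)$. So do the terms with $x$ healthy, because $a_t(y)\le1=a_t(x)$. Lemma \ref{boundary} now gives
\[
\bE^\Lambda\big[e^{\lambda\Delta_t/4}\mid\cF_t\big]\le\exp\big(5a_t(V)+|S_{t-1}|+|S_t|+|S_{t+1}|\big).
\]
By \eqref{mass}, these exponents sum to at most $23|S|$. Multiply the bounds over even $t$ and over odd $t$ by successive conditioning, and apply the Cauchy--Schwarz inequality. This proves the first estimate.

For the second, call $z$ \emph{sparse} if $2\mu_z<d_x$. For sparse $z$, let $A_z$ be the set of $y\in N(x)$ with $a_t(y)\le2\mu_z/d_x$. Then $|A_z|\ge d_x/2$. Each $y\in A_z$ has $a_t(y)<1$, so it is outside $S_{t-1}\cup S_t\cup S_{t+1}$ and carries no planted mark during $(t,t+2]$. Lemma \ref{star}, applied to $A_z$, supplies an event $B_z$ that must occur if $x$ cools at $t$.

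Fix $t$, and give $B_z$ the weight $1/(2\mu_z)$. The center of one of these stars is not a leaf of another, so the marks at a center and the arrows on an edge have total weight at most $\frac12$. The marks at a leaf $y$ have total weight
\[
\sum_{z:\,y\in A_z}\frac1{2\mu_z}\le\sum_{x\in S_t\cap N(y)}\frac1{a_t(y)\,d_x}=1.
\]
By Finner's Inequality, the events $B_z$ at time $t$ all occur with probability at most $\prod_zC_0e^{-c_0d_x/(4\mu_z)}$. Different times of the same parity are independent. Taking the geometric mean of the bounds for the two parities, we get
\[
\bP^\Lambda(\Cool(S))\le\prod_{z\text{ sparse}}C_0\,e^{-c_0d_x/(8\mu_z)}.
\]
To conclude, use $e^{-u}\le6/u^3$ for sparse $z$, and $\mu_z/d_x\ge\frac12$ for the other $z$.
\end{proof}

We now let each pair follow one neighbor, in such a way that few neighbors are followed. The device is min-wise sampling, as in Broder \cite{Broder}. For each $(t,y)$ with $a_t(y)>0$, take an exponential clock $\sigma_{t,y}$ of rate $a_t(y)$, independent of everything else. The \emph{leader} $y(z)$ of $z$ is the neighbor $y$ of $x$ with the smallest $\sigma_{t,y}$.

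If $y$ leads some pair at time $t$, let $M_{t,y}$ be the largest $\mu_z$ among those pairs. The \emph{grid} of $(t,y)$ consists of the points of $t+\bZ/M_{t,y}$ in $[t,t+2]$. It has at most $3M_{t,y}$ points, and comes within $1/M_{t,y}$ of every point of $[t,t+2]$. Let $\Gamma=\prod3M_{t,y}$, where the product runs over all leaders, and let $\bE_\sigma$ denote expectation over the clocks.

\begin{lemma}\label{leaders}
We have $\bE_\sigma\big[\sum_z\mu_z\delta_z(y(z))\big]=\Delta$ and $\bE_\sigma[\log\Gamma]\le17|S|$.
\end{lemma}

\begin{proof}
The leader of $z$ is $y$ with probability $a_t(y)/\mu_z$, which gives the identity. The clock of the leader is exponential with rate $\mu_z$. Call $z$ \emph{late} if this clock exceeds $\mu_z^{-1/2}$, which has probability $e^{-\sqrt{\mu_z}}$.

For a leader $(t,y)$, pick a pair $z$ that it leads with $\mu_z=M_{t,y}$. Either $z$ is late, or $\sigma_{t,y}\le1$ and $M_{t,y}\le\sigma_{t,y}^{-2}$. The density of $\sigma_{t,y}$ is at most $a_t(y)$, so
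\[
\bE_\sigma[\log\Gamma]\le\sum_ze^{-\sqrt{\mu_z}}\log(3\mu_z)+\sum_ta_t(V)\int_0^1\log(3u^{-2})\,du.
\]
Each term of the first sum is at most $1$, and the integral is less than $4$. Now use \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cooling-bound}]
Fix a realization in $\Cool(S)$. By Lemma \ref{leaders} and Markov's Inequality, with probability at least $\frac13$ the clocks satisfy both
\[
\Gamma\le e^{51|S|}\qquad\text{and}\qquad\sum_z\mu_z\delta_z(y(z))\le3\Delta.
\]
Suppose that they do. For each leader $(t,y)$, apply Lemma \ref{flip} with $g$ the trajectory of $y$ on $[t,t+2]$, and round the resulting time to a grid point $\hat s_{t,y}$. For each $z$, we obtain a recovery mark $s_z\in(t,t+2)$ at $x$, and
\[
\sum_z\mu_z\,|s_z-\hat s_{t,y(z)}|\le288\Delta+|S|.
\]
Put $\kappa=\lambda/6912$ and $F=e^{288\kappa\Delta}\,\one_{\cE\cap\Cool(S)}$. We have shown that
\[
\one_{\cE\cap\Cool(S)}\le3e^{\kappa|S|}\,\bE_\sigma\Big[\one_{\{\Gamma\le e^{51|S|}\}}\sum_{\hat s}\sum_{(s_z)}F\prod_ze^{-\kappa\mu_z|s_z-\hat s_{t,y(z)}|}\Big].
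\]
Here $\hat s$ runs over the at most $\Gamma$ choices of grid points, and each $s_z$ runs over the recovery marks at $x$ in $(t,t+2)$.

Take expectations. For fixed clocks and fixed $\hat s$, Mecke's Formula turns the sum over $(s_z)$ into an integral over plantings. Since $\int_{-\infty}^\infty e^{-\kappa\mu|s|}ds=2/(\kappa\mu)$,
\[
\bP(\cE\cap\Cool(S))\le3e^{(51+\kappa)|S|}\Big(\prod_z\frac2{\kappa\mu_z}\Big)\sup_{\text{plantings }\Lambda}\bE^\Lambda[F].
\]
As $3\cdot288\kappa=\lambda/8$, H\"older's Inequality and Lemma \ref{planted} give
\[
\bE^\Lambda[F]\le e^{4|S|}\,\bP^\Lambda(\cE)^{1/3}\prod_z\frac{C_2\,\mu_z}{d_x}.
\]
The factors $\mu_z$ cancel, and the theorem follows.
\end{proof}

\section{Degree bounds for general graphs}\label{degree}

We now prove the two halves of \eqref{main}.

\subsection{An upper bound on expected extinction time}

This direction is elementary. A bound of the same kind, with the average degree in place of the individual degrees, is in \cite{Can}.

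\begin{theorem}\label{upper}
For every $\lambda>0$, we have $\bE[\tau_G]\le\prod_v2(1+\lambda d_v)\le(2+2\lambda)^n\,\Pi(G)$.
\end{theorem}

\begin{proof}
Take $T=0$. Suppose that every vertex has a recovery mark that comes before time $1$ and before all of its outgoing arrows. Then no infection path from time $0$ uses an arrow, so $\tau_G\le1$. These events are independent for different vertices, and the one at $v$ has probability at least $(1-e^{-1})/(1+\lambda d_v)$. By monotonicity, the same lower bound on the probability of extinction applies in every unit interval, whatever has happened before.
\end{proof}

\subsection{A lower bound on expected extinction time}

\begin{theorem}\label{lower}
For every $\lambda>0$ there is a constant $D$ with the following property. Let $G$ be connected, and suppose that $\lambda>\lambda_c$ or that $G$ has minimum degree at least $D$. Then
\[
\bP(\tau_G\le t)\le\frac{3t\,D^n}{\Pi(G)}\quad\text{for all }t\ge1,\qquad\text{and}\qquad\bE[\tau_G]\ge\frac{\Pi(G)}{12D^n}.
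\]
\end{theorem}

Theorem \ref{cooling-bound} handles prescribed cooling times. It remains to show that extinction forces the vertices of large degree to cool at times for which there are not too many possibilities. We do this by passing the infection between stars and small subtrees, in the tradition of \cite{ChD,MMVY,SV}.

Let $K$ be a sufficiently large integer depending only on $\lambda$, and put
\[
L=3K^2,\qquad T=K^9,\qquad D=\big\lceil C_1e^{5\sqrt K}\big\rceil.
\]
A \emph{hub} is a vertex of degree at least $D$ in $G$. We may assume that there is a hub, since otherwise $\Pi(G)\le D^n$ and the theorem is trivial. Fix a rooted spanning tree of $G$. In this subsection, geodesics and infection paths use only its edges, while $\xi$ still evolves on all of $G$. We arrange some of the vertices in a line as follows.

\begin{enumerate}
\item Process the vertices from the leaves to the root. At $v$, join $v$ to the pieces left open at its children. If the resulting subtree has at least $K$ vertices, close it and call it a \emph{cell} with root $v$. Otherwise leave it open.
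\item In each cell choose a \emph{reservoir}, meaning a subtree with exactly $K$ vertices that contains the root of the cell.
\item Call hubs and roots of cells \emph{stations}. Put $Z(r)=\{r\}$ if $r$ is a hub, and let $Z(r)$ be the reservoir at $r$ for any other station.
\item Follow a depth-first tour of the tree. List a station twice in a row when the tour first reaches it, and once more when the tour leaves it for the last time. Call the list $r_1,\dots,r_N$.
\end{enumerate}

The \emph{top} of a geodesic is its vertex closest to the root of the tree. Deleting the top leaves two paths, possibly empty, which we call \emph{legs}.

\begin{lemma}\label{tour}
Among the geodesics from $r_i$ to $r_{i+1}$, for $1\le i<N$, each edge lies on at most two, and each vertex lies on a leg of at most two. A leg has at most $K$ vertices, and contains no station other than $r_i$ or $r_{i+1}$.
\end{lemma}

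\begin{proof}
The part of the tour between two consecutive listings traverses every edge of the corresponding geodesic, and the whole tour traverses each edge twice. If $v$ is on a leg, then the edge from $v$ to its parent is on the geodesic. This gives the first sentence. A station is listed whenever its parent edge is traversed, so a station on a leg must be $r_i$ or $r_{i+1}$. Finally, a path of ancestors with no root of a cell lies in one open piece, so it has fewer than $K$ vertices.
\end{proof}

For an integer $h\ge0$, a station $r$ is \emph{on at level $h$} if
\[
\occ\big(Z(r);[2hT,2hT+T]\big)\ge T/2,
\]
and \emph{off} otherwise. Every station is on at level $0$. A \emph{site} is a pair $(i,h)$ with $1\le i\le N$ and $i+h$ even, and it is on if $r_i$ is on at level $h$. A \emph{bond} at level $h$ goes from a site $(i,h)$ to a site $(i\pm1,h+1)$. It is \emph{closed} if the first site is on and the second is off. At each level, exactly one bond crosses each gap between consecutive columns. So each station is involved in at most five bonds per level.

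Consider a bond at level $h$ from the station $r$ to the station $r'$, and let $x$ be the top of the geodesic between them. Let $y$ be the vertex just before $x$ and $y'$ the vertex just after $x$, where $y=r$ if $x=r$ and $y'=r'$ if $x=r'$. The \emph{first region} of the bond is $Z(r)$ together with the path from $r$ to $y$. The \emph{second region} is $Z(r')$ together with the path from $y'$ to $r'$. Regions are subtrees with at most $2K$ vertices. A vertex lies in $Z(r)$ for at most two stations $r$. Hence, at a given level, it lies in at most $2\cdot5+2=12$ first regions, and likewise in at most $12$ second regions.

Put $u=2hT$, $J_0=[u,u+T]$ and $J_1=[u,u+T+L]$. A hub $r'$ is \emph{kindled} if it is hot at some integer in $[u,u+2T)$. Any other station $r'$ is \emph{kindled} if, during $[u,u+2T]$, there is an infection path inside $Z(r')$ that starts at an infected point and lasts for time $2K^2$. The bond can \emph{fail} in five ways.
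\begin{enumerate}[label=(F\arabic*)]
\item $\occ(Z(r);J_0)\ge T/2$, but $\occ(y;J_1)<K^6$.
\item $\occ(y;J_1)\ge K^6$, but $\occ(x;J_1)<K^5$.
\item $\occ(x;J_1)\ge K^5$, but $\occ(y';J_1)<K^4$.
\item $\occ(y';J_1)\ge K^4$, but $r'$ is not kindled.
\item The station $r'$ is not a hub and is kindled, but it is off at level $h+1$.
\end{enumerate}
A kindled hub that is off at level $h+1$ must cool at some integer in $[u,u+3T)$. So every closed bond has a \emph{reason}: either one of the five failures, or an integer in $[u,u+3T)$ at which $r'$ is a hub that cools. A hub that is on at level $h$ is automatically kindled. Therefore a closed bond from a hub to itself always has a reason of the second kind.

\begin{lemma}\label{failures}
Assign one of the five failures to each bond in a finite set $\mathcal B$, and let $\cE$ be the event that all the assigned failures occur. Then, for every $\Lambda$,
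\[
\bP^\Lambda(\cE)\le\exp\Big(-\sqrt K\Big(\frac{|\mathcal B|}{50}-12|\Lambda|\Big)\Big).
\]
\end{lemma}

\begin{proof}
At least $|\mathcal B|/10$ of the bonds have the same failure and levels of the same parity. The intervals $[u,u+3T]$ for these levels are disjoint, and each failure is determined by the end of its interval. So it suffices to consider $m$ bonds at one level with the same failure. If $k$ marks are planted during $[u,u+3T]$, we show that the conditional probability given $\cF_u$ is at most $\exp(-\sqrt K(m/5-12k))$. We may assume that $m>60k$.

If $\lambda>\lambda_c$, let $p=\min(c,e^{-2})^2$, with $c$ from Theorem \ref{trees}. Otherwise every vertex is a hub. Then Lemma \ref{tour} shows that all regions are single vertices, (F5) cannot occur, and the argument below works with $p=e^{-2}$ and no use of Theorem \ref{trees}.

\emph{Failure} (F1). Discard the at most $12k$ bonds whose first region contains one of the $k$ planted marks. For any other bond $b$, let $X_b(s)$ indicate that $Z(r)$ has an infected vertex at time $s$. In that case, take the first such vertex in a fixed order. Let $Y_b(s)$ indicate that an infection path from it reaches $y$ inside the first region by time $s+K^2$, and that $y$ has no recovery mark for one unit of time after the first arrival. By Theorem \ref{trees}(a), this has conditional probability at least $pX_b(s)$. Also $Y_b(s)\le\occ(y;[s,s+L])$. So (F1) implies
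\[
\int_{J_0}X_b\ge\frac{K^9}2\qquad\text{and}\qquad\int_{J_0}Y_b\le L\occ(y;J_1)<3K^8.
\]
Each bond then contributes at least $K$ to the exponent in Lemma \ref{trials}. By Markov's Inequality, the probability is at most $e^{-K(m-12k)}$.

\emph{Failures} (F2) \emph{and} (F3). These are impossible if the two vertices involved coincide. Otherwise, by Lemma \ref{tour}, there are $m'\ge m/2$ distinct directed edges $(w,w')$ with $\occ(w;J_1)\ge\theta$ and $\occ(w';J_1)<\theta/K$, where $\theta$ is $K^6$ or $K^5$. Let $a$ be the indicator of the set of heads $w'$. Then
\[
a(V)\le m',\qquad\int_{J_1}\partial_a(\xi_s)\,ds\ge m'\theta\Big(1-\frac1K\Big),\qquad\int_{J_1}a(\xi_s)\,ds\le\frac{m'\theta}K.
\]
For large $K$, Lemma \ref{boundary} and Markov's Inequality bound the probability by $e^{k-Km'}\le e^{k-Km/2}$. Note that many of the edges may share an endpoint.

\emph{Failure} (F4). Discard the at most $12k$ bonds whose second region contains one of the planted marks. Let $X_b(s)=\xi_s(y')$. Let $Y_b(s)$ indicate that $X_b(s)=1$, that an infection path from $(y',s)$ first reaches $r'$ inside the second region at a time $s'\le s+K^2$, and that the following holds. If $r'$ is a hub, it has no recovery mark in $(s',s'+2]$. If not, an infection path from $(r',s')$ lasts for time $2K^2$ inside $Z(r')$. By Theorem \ref{trees}(a) and (b), this has conditional probability at least $pX_b(s)$.

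If $Y_b(s)=1$ for some $s\in J_1$, then $r'$ is kindled. So under (F4), the function $Y_b$ vanishes on $J_1$ while $\int_{J_1}X_b\ge K^4$. Each bond contributes at least $pK^2/72\ge K$ to the exponent in Lemma \ref{trials}, and the probability is at most $e^{-K(m-12k)}$.

\emph{Failure} (F5). The bonds point to at least $m/5-k$ distinct reservoirs with none of the planted marks. For such a reservoir $Z$, consider the processes defined by infection paths inside $Z$. Call $Z$ \emph{bad} in either of the following cases.
\begin{itemize}
\item The process started from all of $Z$ at time $u$ dies by time $u+3T$.
\item For some $w\in Z$ and some multiple $j$ of $K^2$ in $[u,u+2T]$, the process started from $(w,j)$ is, at time $j+K^2$, neither empty nor equal to the process started from $Z\times\{j\}$.
\end{itemize}
By Theorem \ref{trees}(b) and (c), $Z$ is bad with probability at most $e^{-\sqrt K}$. Reservoirs are disjoint, so these events are independent of each other and of $\cF_u$.

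Suppose that $Z$ is not bad and its station is kindled. The kindling path covers some interval $[j,j+K^2]$. From time $j+K^2$ on, $\xi$ therefore contains the process started from $Z\times\{j\}$, and hence the process started from $Z\times\{u\}$. The latter survives to time $u+3T$, so the station is on at level $h+1$. This gives the bound $e^{-\sqrt K(m/5-k)}$.
\end{proof}

The last ingredient is the contour argument for oriented percolation \cite{Durrett}, in a form that we verify directly. A \emph{dual point} is a pair $(i,h)$ with $1\le i\le N$, $0\le h\le H$ and $i+h$ odd, where $H\ge1$ is an integer. The bond from $(i,h)$ to $(i',h+1)$ is crossed by the \emph{dual edge} joining $(i',h)$ and $(i,h+1)$. A \emph{contour} is a self-avoiding path of dual edges from column $1$ to column $N$.

\begin{lemma}\label{contour}
If every site at level $H$ is off, then there is a contour all of whose rightward steps cross closed bonds.
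\end{lemma}

\begin{proof}
Write $o(s)=1$ if the site $s$ is on, and $o(s)=0$ if it is off. Across the bond from $s$ to $s'$, send flow $o(s)-o(s')$ to the right along the dual edge. The flow goes to the right exactly when the bond is closed.

Consider a dual point $(i,h)$ with $1<i<N$. If $0<h<H$, the net flow entering from the left and the net flow leaving to the right both equal $o(i,h-1)-o(i,h+1)$. If $h=0$ or $h=H$, the two flows also agree, because $o$ is constant on those levels. The net flow out of column $1$ telescopes to $1$.

Thus the set of dual points reachable from column $1$ along the flow must meet column $N$. Otherwise it would have net outflow $1$, although no flow leaves it. A shortest path along the flow from column $1$ to column $N$ is the required contour.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $Q=\prod_{x\text{ hub}}D/d_x$, so that $Q\le D^n/\Pi(G)$. Fix a contour of length $\ell$, with $m\ge\ell/2$ rightward steps. It crosses every gap to the right. Each hub is listed twice in a row, so for each hub one of the $m$ crossed bonds goes from that hub to itself.

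If all $m$ bonds are closed, we can choose a reason for each, taking a cooling time whenever the bond goes from a hub to itself. There are at most $(5+3T)^m\le K^{10m}$ possible choices. Fix one. Let $\mathcal B$ be the set of bonds whose reason is a failure, and let $S$ be the set of pairs (hub, cooling time) given by the other reasons. Every hub appears in $S$. A pair serves at most five bonds at each of at most two levels, so $|\mathcal B|\ge m-10|S|$.

By Theorem \ref{cooling-bound} and Lemma \ref{failures}, the probability that all the chosen reasons hold is at most
\[
\exp\Big(-\frac{\sqrt K}3\Big(\frac{m-10|S|}{50}-12|S|\Big)\Big)\prod_{(x,j)\in S}\frac{C_1}{d_x}\le e^{-m\sqrt K/150}\prod_{(x,j)\in S}\frac D{d_x}\le e^{-m\sqrt K/150}\,Q.
\]
In the last step we used $D/d_x\le1$ for hubs. Take $K$ so large that $K^{10}e^{-\sqrt K/150}\le\frac1{36}$. Then the $m$ bonds are all closed with probability at most $36^{-m}Q\le6^{-\ell}Q$.

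Let $H=\lceil t\rceil$. If $\xi$ dies out by time $T+t\le2HT$, then every site at level $H$ is off. There are at most $(H+1)3^\ell$ contours of length $\ell$, so Lemma \ref{contour} gives
\[
\bP(\tau_G\le t)\le(H+1)\sum_{\ell\ge1}2^{-\ell}Q\le3tQ.
\]
If $Q\le\frac16$, taking $t=1/(6Q)$ yields $\bE[\tau_G]\ge1/(12Q)$. If $Q>\frac16$, the same bound follows from $\bE[\tau_G]\ge1$.
\end{proof}

Theorems \ref{upper} and \ref{lower} give \eqref{main} with $C=\max(12D,2+2\lambda)$.

\begin{corollary}
Fix $\lambda>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $(G_n)$ be connected graphs with $n$ vertices. Suppose that their minimum degree tends to infinity, or that $\lambda>\lambda_c$ and $\Pi(G_n)^{1/n}\to\infty$. Then
\[
\log\bE[\tau_{G_n}]=(1+o(1))\sum_v\log d_v,
\]
and $\log\tau_{G_n}/\sum_v\log d_v\to1$ in probability.
\item Every connected $d$-regular graph satisfies $\log\bE[\tau_G]=n\log d+O(n)$. For the hypercube with $n$ vertices, $\log\bE[\tau_G]=n\log\log n+O(n)$.
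\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $n=o(\log\Pi(G_n))$, so the first claim follows from \eqref{main}. The second follows from the tail bound in Theorem \ref{lower} and Markov's Inequality. Part (b) follows from \eqref{main} if $d\ge D$. If $d<D$, it follows from Theorem \ref{upper} and $\bE[\tau_G]\ge1$.
\end{proof}

\begin{remark}
Neither exponential factor in \eqref{main} can be removed in general. For the complete graph, $\bE[\tau_G]/\Pi(G)=(\lambda/e)^n\,n^{O(1)}$, which is exponentially small for $\lambda<e$ and exponentially large for $\lambda>e$.
\end{remark}

\section{Further directions}\label{further}

We close with three problems that our argument does not settle.

\begin{enumerate}
\item Theorem \ref{cooling-bound} holds for every $\lambda>0$. We used $\lambda>\lambda_c$ only to carry the infection through regions of small degree. A path of length $\ell$ can always be crossed with probability $e^{-O(\ell)}$, which suggests that the hypothesis is unnecessary.

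\begin{conjecture}
For every $\lambda>0$, the bounds \eqref{main} hold for all connected graphs.
\end{conjecture}

A proof would have to combine many time scales, perhaps through the cumulative merging of M\'enard and Singh \cite{MS}.

\item Our constants depend on $\lambda$, so the regime in which $\lambda$ tends to zero as the degrees grow is not covered. We expect regular graphs to behave like the complete graph there.

\begin{conjecture}
Fix $\beta>1$. For connected $d$-regular graphs with $d\to\infty$ and $\lambda=\beta/d$, we have $\frac1n\log\bE[\tau_G]\to\log\beta+\frac1\beta-1$.
\end{conjecture}

\item By a theorem of Kostochka \cite{Kostochka}, a connected graph of minimum degree at least $2$ has $e^{O(n)}\Pi(G)$ spanning trees. For such graphs, \eqref{main} says that the expected extinction time and the number of spanning trees agree up to a factor $e^{O(n)}$. Is there a direct proof of this?
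\end{enumerate}

\end{document}
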